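# Symmetry-resolved entanglement switching in arbitrary Floquet eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-dimensional Floquet topological phase, each period permutes the symmetry blocks of the reduced density matrix. This effect was derived for Abelian symmetries, assuming localization or integrability. We prove a switching law for every pure stationary bulk state of a local drive with any finite symmetry group. No localization, gap or area law is needed. The law is labeled by a subgroup and one of its characters, and for symmetric states we determine exactly which labels occur. They include fractional labels that are absent from the cohomological classification. These can redistribute the block weights in a way that is not a permutation, and they force the entanglement to diverge. We also determine the worst-case finite-size error of the first moment, and show that ordinary switching survives interactions for prethermal times.

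---

*Introduction:—* Floquet symmetry-protected topological (FSPT) chains transport a quantized symmetry charge in each period of the drive [1–3]. The transport appears in the flow of the entanglement spectrum within a period [3] and in dynamical string order parameters [4]. Azses, Dalla Torre and Sela [5] found a stroboscopic signature in the symmetry-resolved entanglement (SRE) [6]: the Floquet operator $F$ shifts the symmetry blocks of the reduced density matrix by the pumped charge. Their derivation treats finite Abelian groups and unbroken symmetry. It starts from a decomposition $F=v_Lv_Re^{-if}$ into edge and bulk parts, attributed to many-body localization or integrability, and from an eigenstate of $f$.

The pumped charge has since been proved to classify loops of invertible states [7]. For $U(1)$ symmetry, a related index exists under assumptions on clustering and charge fluctuations [8]. Pumps of gapped states were developed further in Refs. [9–11], and a period-doubled entanglement spectrum was found for free fermions in Ref. [12]. These results do not say what happens in a general Floquet eigenstate, which may be critical or volume-law entangled.

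Here we show that purity and stationarity of the bulk state are enough for a quantized switching law. For Abelian groups it is the law of Ref. [5]. For non-Abelian groups there are additional, fractional patterns, all of which we construct. Our tool is the half-chain symmetry operator of the infinite system. It is standard for states with the split property [13,14], which we do not assume. Without that property it may exist only for a subgroup, as is familiar from string order in critical chains [15,16].

*Classification of pumped charges:—* We first compare the outcome with group cohomology. FSPT phases with symmetry $G$ are classified by $\mathcal H^2[G,U(1)]\times\mathcal H^1[G,U(1)]$ [1–3]. The second factor is the pumped charge, a character (one-dimensional representation) of $G$. For symmetric eigenstates with unrestricted entanglement, we find that the set of possible switching laws is exactly

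$$
\bigsqcup_{H\trianglelefteq G}\ \mathcal H^1[H,U(1)]^G . \tag{1}
$$

An element is a pair $(H,\kappa)$, where $H$ is a normal subgroup and $\kappa$ is a character of $H$ that is invariant under conjugation by $G$. The term $H=G$ is the cohomological one. We call a label *fractional* if $\kappa$ is not the restriction of a character of $G$. Equation (1) lists switching laws; we do not claim that it is a complete invariant of phases.

*Bulk eigenstates:—* Each site $x=-L,\dots,L$ carries the same finite-dimensional unitary representation $u$ of a finite group $G$. Subsystem $A$ consists of the sites $x\le0$, and $B$ is its complement. We write $U_I(g)=\bigotimes_{x\in I}u(g)$.

The drive has period 1. Its Hamiltonian $h(s)=\sum_Ih_I(s)$ is a sum of symmetric terms on intervals $I$, with

$$
\|h\|_a\equiv\sup_x\sum_{I\ni x}e^{a|I|}\sup_s\|h_I(s)\|\le J \tag{2}
$$

for some $a,J>0$ independent of $L$. Each $h_I$ is independent of $L$ once $L$ is large, so boundary terms are free. Disordered drives and circuits of symmetric gates are included.

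For $O$ supported on $I$ and $O'$ at distance $\ell$ from $I$, the Lieb–Robinson bound [17] reads

$$
\|[O(t),O']\|\le2|I|\,\|O\|\,\|O'\|\,e^{-a(\ell-vt)/2},\qquad v=4J/a^2 . \tag{3}
$$

It implies that $\Phi(O)=\lim_{L\to\infty}F^\dagger OF$ exists in norm and defines an automorphism of $\mathcal A$, the norm closure of the local operators.

A *bulk eigenstate* is a pure state $\omega$ of $\mathcal A$ with $\omega\circ\Phi=\omega$. In a finite system, these two conditions characterize the eigenvectors of $F$. A sequence of finite-chain density matrices $\rho$ *has bulk* $\omega$ if $\mathrm{Tr}[\rho O]\to\omega(O)$ for every local $O$ as $L\to\infty$. Nothing is required far from the cut. In particular, $\rho$ may be mixed and its edges may be entangled with each other.

*SRE switching:—* Let $\rho_A=\mathrm{Tr}_B\rho$, and let $Z_n(g)=\mathrm{Tr}[\rho_A^nU_A(g)]$ be the charged moments [6]. A prime denotes a quantity in the state $\rho'=F\rho F^\dagger$.

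Our main result is the following. *For every bulk eigenstate $\omega$ there are a subgroup $H\le G$ and a character $\kappa$ of $H$ such that, for every sequence with bulk $\omega$ and every integer $n\ge1$,*

$$
\begin{aligned}
Z_n'(g)-\kappa(g)Z_n(g)&\to0 &&(g\in H),\\
Z_n(g),\ Z_n'(g)&\to0 &&(g\notin H).
\end{aligned}\tag{4}
$$

*The same two statements hold for the dressed moment*

$$
Z(g,Y)=\mathrm{Tr}[\rho\,U_A(g)Y] \tag{5}
$$

*with any fixed local operator $Y$.*

To translate this into symmetry blocks, let $\mathcal Q$ be an irreducible representation, with dimension $d_{\mathcal Q}$ and trace $\chi_{\mathcal Q}$. Its projector is $\Pi_{\mathcal Q}=\frac{d_{\mathcal Q}}{|G|}\sum_g\overline{\chi_{\mathcal Q}(g)}\,U_A(g)$, and the SRE is $S_n(\mathcal Q)=\mathrm{Tr}[\Pi_{\mathcal Q}\rho_A^n]$. If $\kappa$ is the restriction of a character $c$ of $G$, Eq. (4) gives

$$
S_n'(\mathcal Q\otimes c)-S_n(\mathcal Q)\to0 . \tag{6}
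$$

Characters of subgroups of an Abelian group always extend. Hence, for Abelian $G$, the switching law of Ref. [5] holds in every bulk eigenstate.

The proof begins with the construction of $(H,\kappa)$. We use the Gelfand–Naimark–Segal (GNS) representation of $\omega$, in which $\omega(O)=\langle\Omega|O|\Omega\rangle$ and the vectors $O|\Omega\rangle$ are dense. Purity is equivalent to the statement that only scalars commute with $\mathcal A$ [18]. Let $\theta_g(O)=U_A(g)OU_A(g)^\dagger$, extended from local operators to $\mathcal A$. We call a bounded operator $T$ a *$g$-string* if

$$
TO=\theta_g(O)\,T\qquad\text{for all }O\in\mathcal A . \tag{7}
$$

If $T$ and $\tilde T$ are $g$-strings, then $T^\dagger\tilde T$ and $TT^\dagger$ commute with $\mathcal A$ and are scalars. Thus either all $g$-strings vanish, or they are the multiples of one unitary $T_g$. Let $H$ be the set of $g$ of the second kind. It is a subgroup, because $T_gT_{g'}$ is a unitary $gg'$-string.

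Next, write $F=F_0C$, where $F_0=F_A\otimes F_B$ is generated by the terms that do not cross the cut. The unitary $C$ is generated by the crossing terms in the interaction picture. By Eqs. (2) and (3) it converges in norm to a unitary in $\mathcal A$, which we also call $C$. The automorphism $\Phi_0$ of the decoupled drive commutes with $\theta_g$, and $\Phi(O)=C^\dagger\Phi_0(O)C$.

By stationarity, $\hat F^\dagger O|\Omega\rangle=\Phi(O)|\Omega\rangle$ defines a unitary $\hat F$. The operator $\hat F_0=\hat FC^\dagger$ then satisfies

$$
\hat F_0^\dagger O\hat F_0=\Phi_0(O),\qquad \hat F_0^\dagger|\Omega\rangle=C|\Omega\rangle . \tag{8}
$$

Since $\Phi_0$ commutes with $\theta_g$, conjugation by $\hat F_0$ maps $g$-strings to $g$-strings. Their uniqueness gives

$$
\hat F_0T_g\hat F_0^\dagger=\kappa(g)T_g \tag{9}
$$

for some phase $\kappa(g)$. Applying this to $T_gT_{g'}$ shows that $\kappa$ is a character of $H$.

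We now connect the strings to finite chains. The local operators have a countable basis. Any subsequence therefore has a further subsequence along which $\mathrm{Tr}[\rho\,O_1^\dagger U_A(g)O_2]$ converges for all local $O_1,O_2$. By the Cauchy–Schwarz inequality, the limit has modulus at most $\|O_1\Omega\|\,\|O_2\Omega\|$. Hence

$$
\mathrm{Tr}[\rho\,O_1^\dagger U_A(g)O_2]\to\langle\Omega|O_1^\dagger TO_2|\Omega\rangle \tag{10}
$$

for an operator $T$ with $\|T\|\le1$. The identity $U_A(g)O=\theta_g(O)U_A(g)$ passes to the limit, so $T$ is a $g$-string.

Equation (10) extends to norm-convergent sequences $O_1,O_2$. Along the subsequence we thus have $Z(g,Y)\to\langle\Omega|TY|\Omega\rangle$ and, by Eq. (8),

$$
\begin{aligned}
Z'(g,Y)&=\mathrm{Tr}[\rho\,C^\dagger U_A(g)F_0^\dagger YF_0C]\\
&\to\langle\Omega|C^\dagger T\Phi_0(Y)C|\Omega\rangle
=\langle\Omega|\hat F_0T\hat F_0^\dagger Y|\Omega\rangle .
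\end{aligned}
$$

If $g\notin H$, then $T=0$ and both limits vanish. If $g\in H$, then $T\propto T_g$, and Eq. (9) relates the two limits by the factor $\kappa(g)$. The initial subsequence was arbitrary, so the statement about Eq. (5) is proved. Taking $Y=1$ gives Eq. (4) for $n=1$.

For $n\ge2$ we apply this result to $n$ copies of the chain. They have the bulk eigenstate $\omega^{\otimes n}$ and the on-site symmetry $G^n\rtimes\mathbb Z_n$, where $\mathbb Z_n$ is generated by the cyclic permutation $\pi$ of the copies. Let $(H_n,\kappa_n)$ be their label. With $g_1=(g,e,\dots,e)$,

$$
Z_n(g)=\mathrm{Tr}[\rho^{\otimes n}U_A(\pi g_1)] .
$$

If $g\in H$, the string $T_g\otimes1$ shows that $g_1\in H_n$ and $\kappa_n(g_1)=\kappa(g)$. Conversely,

$$
(g,g_2,\dots,g_n)\in H_n\ \Longrightarrow\ g\in H . \tag{11}
$$

Indeed, the matrix elements of the corresponding string between vectors of the last $n-1$ copies are $g$-strings of the first copy, and they cannot all vanish.

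There are now two cases. Suppose first that $\pi\in H_n$ and $\kappa_n(\pi)=1$. Then $\pi g_1\in H_n$ exactly when $g\in H$, and $\kappa_n(\pi g_1)=\kappa(g)$, which is Eq. (4). Otherwise, $\pi\notin H_n$ or $\kappa_n(\pi)\neq1$. Since $Z_n(e)$ and $Z_n'(e)$ are nonnegative, the first-moment result for $\pi$ forces both to tend to zero. Equation (4) then follows from $|Z_n(g)|\le Z_n(e)$ and $|Z'_n(g)|\le Z'_n(e)$. This completes the proof.

*Scope of the switching law:—* The sequence $\rho'$ again has bulk $\omega$, so Eq. (4) can be iterated for any fixed number of periods. It is also uniform in the state. For each $n$ and each tolerance there are a window around the cut and a $\delta>0$ such that, for large $L$, every state that is $\delta$-close to $\omega$ in the window obeys Eq. (4) within that tolerance. Otherwise, counterexamples with growing windows and $\delta\to0$ would form a sequence with bulk $\omega$. The one-period law therefore holds for as long as the window stays close to $\omega$.

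For symmetric $\rho$, Eq. (6) implies switching of the individual eigenvalues. The $k$th largest eigenvalue of a block is at most $1/k$. Along any subsequence where the eigenvalues converge, we may thus pass to the limit in the power sums with $n\ge2$. These sums determine the limiting eigenvalues.

Purity cannot simply be dropped. Consider the kicked Ising chain of Ref. [5],

$$
F=e^{i\frac\beta2\sum_x\sigma^z_x\sigma^z_{x+1}}\,e^{i\frac\alpha2\sum_x\sigma^x_x},
$$

with subsystem parity $P_A=\prod_{x\in A}\sigma^x_x$. The state $\rho\propto1+P_A$ has a stationary, maximally mixed bulk. Since $FP_AF^\dagger=e^{i\beta\sigma_0^z\sigma_1^z}P_A$, one period takes $\langle P_A\rangle$ from $1$ to $\cos\beta$, which is not quantized.

Equation (4) is asymptotic, whereas an exact edge–bulk decomposition gives an identity at finite $L$. The error is also additive, so the cases $n\ge2$ are informative only when $\mathrm{Tr}\rho_A^2$ does not tend to zero. The first moment can remain informative in critical states, as the example below shows. Section II gives its worst-case finite-size error for circuits. It also shows that the dressed moments determine the whole label $(H,\kappa)$. By comparison, in the presence of static topological order the block spectra reveal only part of the pumped charge [5].

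*Fractional switching:—* Now let $\omega$ be $G$-invariant. We first show that its label belongs to the set (1). Each $k\in G$ acts on the GNS space by a unitary $\hat U(k)$ that fixes $|\Omega\rangle$. It commutes with $\hat F$ and $C$, and hence with $\hat F_0$. Since $\hat U(k)T_g\hat U(k)^\dagger$ is a $kgk^{-1}$-string, $H$ is normal, and Eq. (9) gives $\kappa(kgk^{-1})=\kappa(g)$.

Moreover, for every sequence with bulk $\omega$,

$$
H\neq G\ \Longrightarrow\ \mathrm{Tr}\rho_A^2\to0 . \tag{12}
$$

Suppose that $\mathrm{Tr}\rho_A^2\not\to0$. Then the swap $\pi$ lies in $H_2$. This subgroup is normal, because $\omega^{\otimes2}$ is invariant under $G^2\rtimes\mathbb Z_2$. It therefore contains $g_1\pi g_1^{-1}\pi=(g,g^{-1})$ for all $g$, and Eq. (11) gives $H=G$.

In particular, a fractional label forces the second Rényi entropy, and hence the von Neumann entropy, to diverge. This is a counterpart for drives of the Lieb–Schultz–Mattis theorem of Ref. [19]. The relation between the swap and the split property goes back to Ref. [20].

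To realize the labels, we use the familiar circuit of two opposite shifts [21]. Given a representation $V$, let each site have an upper and a lower slot. Each slot is a copy of $V\oplus\mathbb C|0\rangle$, where the empty state $|0\rangle$ is invariant. The first layer swaps the upper slot of $x+1$ with the lower slot of $x$. The second layer swaps the two slots of each site. Every gate is generated by a symmetric Hamiltonian. In the bulk, the upper track moves left and the lower track moves right.

Fill the upper track with a pure, translation-invariant state of $V$-spins, and leave the lower track empty. This is a bulk eigenstate, and one period adds one occupied slot to $A$. If $g$ acts on $V$ as a scalar $z$, the finite-chain marginals have $Z_1(g)=z^{|A|}$ and $Z_1'(g)=z^{|A|+1}$. Equation (4) then implies

$$
g\in H,\qquad\kappa(g)=z . \tag{13}
$$

As an example, take the quaternion group $G=\{\pm1,\pm i\sigma^x,\pm i\sigma^y,\pm i\sigma^z\}$ and $V=\mathbb C^2$. Put the upper track in the ground state of the infinite XX chain. That state is unique [22], and therefore pure, symmetric and translation invariant. Equation (13) gives $\kappa(-1)=-1$. Any $g\neq\pm1$ is conjugate to $-g$, so $g\in H$ would imply $\kappa(g)=-\kappa(g)$. Thus $H=\{\pm1\}$. The label is fractional, since every character of $G$ is trivial on $-1$.

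By Eq. (4), the limiting weights $S_1$ of the four one-dimensional sectors and the two-dimensional sector alternate as

$$
\left(\tfrac14,\tfrac14,\tfrac14,\tfrac14;\,0\right)\ \longleftrightarrow\ (0,0,0,0;\,1). \tag{14}
$$

No permutation of the blocks produces this pattern.

In Sec. I we show that this type of circuit realizes every element of (1), for every finite group. For instance, the binary icosahedral group has trivial $\mathcal H^1$ and $\mathcal H^2$, and so has no nontrivial FSPT phase. Its center $\mathbb Z_2$ nevertheless supports switching with period two.

*Switching under perturbations:—* A generic interacting drive is expected to heat up, so it is important that switching survives when stationarity is approximate. Let $Z_n(g;t)$ be the moment after $t\ge1$ periods. Add any symmetric perturbation $w(s)$ with $\|w\|_a\le\gamma$. For every $L$ and every initial state, the perturbed moment obeys

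$$
|Z_n^{w}(g;t)-Z_n(g;t)|\le Kn\gamma t^2,\qquad K=2+\frac{16}{a^2}+\frac{32J}{a^3}. \tag{15}
$$

The bound does not depend on $L$, although both the perturbation and the observable extend over the chain. Every pattern above, fractional or not, thus persists for $t\ll\gamma^{-1/2}$.

Near an ideal pump the lifetime is much longer. Suppose a symmetric finite-depth circuit has Floquet operator $v_Lv_R$, where $v_{L,R}$ act within a bounded distance of the ends and $v_L^\dagger U_A(g)v_L=c(g)U_A(g)$. An example is the kicked Ising chain at $\alpha=0$, $\beta=\pi$. Add any symmetric finite-range perturbation of small strength $\lambda$. Let $\omega$ be any pure stationary state of the prethermal Hamiltonian $D$ defined in Sec. III, such as a pure ground state, with or without a gap. Then every sequence with bulk $\omega$ satisfies

$$
\limsup_{L\to\infty}|Z_n(g;t)-c(g)^tZ_n(g;0)|\le K'nt^2e^{-n_*/3}. \tag{16}
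$$

Here $n_*$ is of order $\lambda^{-1}/\ln^3(1/\lambda)$, and $K'$ is independent of $\lambda$, $n$ and $t$.

Prethermal FSPT phases were proposed in Ref. [23], and the effective Hamiltonian is that of Ref. [24]. Equation (16) extends their control of local observables to the half-chain SRE, with arbitrary edge states. Both bounds are proved in Sec. III.

*Summary:—* Quantized SRE switching follows from purity and stationarity of the bulk state alone. For Abelian symmetries it is always a shift of the symmetry blocks. For general finite groups, the switching laws of symmetric eigenstates are exactly the invariant characters of normal subgroups. Those outside the cohomological classification require divergent entanglement, and all of them occur in depth-two circuits. Whether a fractional pattern can be stable for a prethermal time remains open.

---

## Supplemental Materials

### I. Realization of all labels

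This appendix completes the proof of Eq. (1). Fix a pair $(H,\kappa)$ in that set and let $V=\mathrm{Ind}_H^G\kappa$, of dimension $d=[G:H]$. Since $H$ is normal and $\kappa$ is invariant, $H$ acts on $V$ as the scalar $\kappa$, while $\mathrm{Tr}_V(g)=0$ for $g\notin H$.

Let $\mathcal S$ be the set of $G$-invariant, translation-invariant states of the two-track chain in which every site lies in $V\otimes|0\rangle\cong V$. With the topology of convergence on local operators, $\mathcal S$ is a nonempty compact metrizable space. All its elements are stationary under the swap circuit. By Eq. (13), it suffices to find a pure state in $\mathcal S$ with no nonzero $g$-string for $g\notin H$. If $d=1$, the only element of $\mathcal S$ is such a state, so we assume $d\ge2$.

We show that a generic element of $\mathcal S$ works. Without symmetry, the abundance of pure translation-invariant states was established in Ref. [25]. The random vectors below are a form of canonical typicality [26].

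#### Reduction to a density statement

For any state $\omega$, pure or not, define

$$
\Delta_\omega(g,Y)=\sup|\langle\Omega|TY|\Omega\rangle| ,
$$

where the supremum is over $g$-strings with $\|T\|\le1$ in its GNS representation. This function is upper semicontinuous in $\omega$. To see this, let $\omega_k\to\omega$, choose nearly optimal strings $T_k$, and repeat the derivation of Eq. (10) with $T_k$ in place of $U_A(g)$. That derivation did not use purity. Also, $\Delta_\omega$ is 1-Lipschitz in $Y$.

Let $Y$ run over a countable basis of the local operators, and consider the upper semicontinuous functions

$$
f_{e,Y}(\omega)=\Delta_\omega\big(e,Y-\omega(Y)\big),\qquad f_{g,Y}(\omega)=\Delta_\omega(g,Y)\quad(g\notin H).
$$

Suppose that all of them vanish at $\omega$. Any $T$ commuting with $\mathcal A$ then has $T^\dagger|\Omega\rangle\propto|\Omega\rangle$, so it is a scalar by cyclicity. Hence $\omega$ is pure. For $g\notin H$, every $g$-string has $T^\dagger|\Omega\rangle=0$. It cannot be a nonzero multiple of a unitary, so it vanishes.

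Each set $\{f_{g,Y}<\epsilon\}$ is open. By the Baire category theorem, it remains to show that each is dense in $\mathcal S$.

#### Random invariant blocks

Take any state in $\mathcal S$. Independently on each site, replace the spin with probability $\eta>0$ by the maximally mixed state on $V$. The resulting state $\omega_\eta\in\mathcal S$ tends to the original one as $\eta\to0$, so it is enough to approximate $\omega_\eta$. It has two useful properties.

First, expanding over the set of replaced sites shows that its $m$-site density matrix has norm at most $q^m$, where $q=1-\eta+\eta/d<1$. Second, the noise multiplies $u(g)$ by $1-\eta$ for $g\notin H$. If $m$ sites of $I$ lie outside the support of $Y$, then

$$
|\omega_\eta(U_I(g)Y)|\le(1-\eta)^m\|Y\|\qquad(g\notin H). \tag{S1}
$$

Let $N$ be a large multiple of $|H|$. By symmetry, the density matrix of $\omega_\eta$ on $N-1$ consecutive sites has the form $r=\bigoplus_{\mathcal Q}1_{\mathcal Q}\otimes r_{\mathcal Q}$. On each $\mathcal Q$ that appears, $H$ acts as $\kappa^{N-1}=\kappa^{-1}$. By Frobenius reciprocity, $V$ therefore contains the conjugate representation $\bar{\mathcal Q}$.

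Add an $N$th site, and let $|s_{\mathcal Q}\rangle\in\mathcal Q\otimes\bar{\mathcal Q}\subset\mathcal Q\otimes V$ be the invariant unit vector. The state

$$
\tilde r=\bigoplus_{\mathcal Q}d_{\mathcal Q}|s_{\mathcal Q}\rangle\langle s_{\mathcal Q}|\otimes r_{\mathcal Q}
$$

reduces to $r$ and is supported on invariant vectors. Its norm is at most $dq^{N-1}$.

Diagonalize $\tilde r=\sum_ip_i|i\rangle\langle i|$ and set $|\phi\rangle=\sum_i\sqrt{p_i}\,e^{i\vartheta_i}|i\rangle$, with independent uniform phases. This is an invariant unit vector. For $O$ on the first $N-1$ sites, averaging over the phases gives

$$
\mathbb E\,\big|\langle\phi|O|\phi\rangle-\omega_\eta(O)\big|^2=\sum_{i\ne j}p_ip_j|O_{ij}|^2\le dq^{N-1}\|O\|^2 . \tag{S2}
$$

#### Averaging over translations

Let $\nu_j$ be the product of copies of $\phi$ on consecutive blocks, placed so that site 0 is the $j$th site of a block. Then $\nu=\frac1N\sum_{j=1}^N\nu_j$ belongs to $\mathcal S$. Each $\nu_j$ is pure and has a unitary $g$-string $T_{g,j}$ for every $g$. It is the product of $U_{[1-j,0]}(g)$ with the symmetry operators of all complete blocks further left. This infinite product exists because each of its block factors fixes $\phi$.

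Distinct states among the $\nu_j$ have inequivalent GNS representations. Indeed, averages of a local operator $O$ over translations by multiples of $N$ converge strongly to the scalar $\nu_j(O)$. The GNS representation of $\nu$ is therefore the direct sum of the distinct ones. Its $g$-strings of norm at most 1 are $\bigoplus z_jT_{g,j}$ with $|z_j|\le1$, so

$$
\Delta_\nu(g,Y)\le\frac1N\sum_{j=1}^N|\langle\Omega_j|T_{g,j}Y|\Omega_j\rangle| .
$$

Let $Y$ be supported in $[-R,R]$. For $R<j<N-R$, the $j$th term equals $|\langle\phi|U_{[1-j,0]}(g)Y|\phi\rangle|$, and the operator acts on the first $N-1$ sites of the block. The other $2R+1$ terms are at most $\|Y\|$. For $g\notin H$, Eqs. (S1) and (S2) give

$$
\mathbb E\,\Delta_\nu(g,Y)\le\left(\frac{2R+1+1/\eta}{N}+\sqrt{dq^{N-1}}\right)\|Y\| . \tag{S3}
$$

The same bound holds for $g=e$ whenever $\omega_\eta(Y)=0$, by Eq. (S2) alone.

For general $Y$, put $Y_0=Y-\omega_\eta(Y)$. The choice $T=1$ and the Lipschitz property give

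$$
|\nu(Y)-\omega_\eta(Y)|\le\Delta_\nu(e,Y_0),\qquad f_{e,Y}(\nu)\le2\Delta_\nu(e,Y_0).
$$

The right side of Eq. (S3) vanishes as $N\to\infty$. By Markov's inequality, for large $N$ some choice of phases puts $\nu$ in any prescribed neighborhood of $\omega_\eta$ and makes a given $f_{g,Y}(\nu)$ smaller than $\epsilon$. This proves density, and with it Eq. (1).

#### Block weights

Take the finite-chain marginals of the pure state just obtained, with $|A|$ a multiple of $|H|$. After $t$ periods, $Z_1(g)$ tends to $\kappa(g)^t$ on $H$ and to zero elsewhere. Hence $S_1(\mathcal Q)\to d_{\mathcal Q}^2/d$ if $H$ acts on $\mathcal Q$ as $\kappa^t$, and $S_1(\mathcal Q)\to0$ otherwise.

At $t=0$ the trivial sector has weight $1/d$. For a fractional label, every occupied sector at $t=1$ has $d_{\mathcal Q}\ge2$ and thus weight at least $4/d$. Every fractional label therefore has a realization in which the weights are not permuted.

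### II. Finite-size error and detection of the label

In this appendix we find how large a dressed moment can be when only the state near the cut is known. Let $W$ be an interval around the cut that omits the leftmost site, and let $Y$ act on $W$. For a state $\rho_W$, set

$$
X=\sqrt{\rho_W}\,U_{A\cap W}(g)\,Y\sqrt{\rho_W}.
$$

Let $\delta_g$ be the largest distance between two eigenvalues of $u(g)$. We claim that

$$
\frac{\delta_g}{4}\|X\|_1\le\max_{\rho}|Z(g,Y)|\le\|X\|_1 , \tag{S4}
$$

where $\rho$ runs over all states of the chain that reduce to $\rho_W$.

The upper bound is Uhlmann's argument [27]. Write $U_A(g)=U_{A\cap W}(g)\otimes R$, with $R$ a unitary outside $W$. A purification of $\rho$ has the form $(\sqrt{\rho_W}\otimes\mathcal V)\sum_i|i\rangle|i\rangle$ for an isometry $\mathcal V$. Thus $Z(g,Y)=\mathrm{Tr}[MX]$ with $M=(\mathcal V^\dagger R\mathcal V)^T$, and $\|M\|\le1$.

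For the lower bound, take the unitary that attains the trace norm of $X$. Its real or imaginary part is a Hermitian $M$ with $\|M\|\le1$ and $|\mathrm{Tr}[MX]|\ge\|X\|_1/2$. On the leftmost site choose eigenvectors $|1\rangle,|2\rangle$ of $u(g)$ whose eigenvalues are a distance $\delta_g$ apart. Define

$$
\rho_\pm=|1\rangle\langle1|\otimes\sqrt{\rho_W}\,\frac{1\pm M}{2}\sqrt{\rho_W}+|2\rangle\langle2|\otimes\sqrt{\rho_W}\,\frac{1\mp M}{2}\sqrt{\rho_W},
$$

with all other sites outside $W$ in a fixed eigenvector of $u(g)$. Both states reduce to $\rho_W$. Their values of $Z(g,Y)$ are a distance $\delta_g|\mathrm{Tr}[MX]|$ apart, so one of them satisfies the lower bound.

For a finite-depth circuit, $Y=U_A(g)^\dagger F^\dagger U_A(g)F-\kappa(g)$ is local, and $Z(g,Y)=Z_1'(g)-\kappa(g)Z_1(g)$. Equation (S4) then gives the worst-case error of the first-moment switching law, up to the factor $\delta_g/4$, in terms of $\rho_W$ alone.

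Finally, let $g\in H$. By cyclicity there is a local $Y$ with $z=\langle\Omega|T_gY|\Omega\rangle\ne0$. Let $\rho_W$ be the marginal of $\omega$. The unitary $U_{A\cap W}(g)^\dagger T_g$ commutes with all operators on $W$. The proof of the upper bound, applied to the purification $|\Omega\rangle$, thus gives $\|X\|_1\ge|z|$ for every large $W$.

As $W$ grows, the lower bound yields a sequence with bulk $\omega$ and $|Z(g,Y)|\ge\delta_g|z|/4$. If $\delta_g=0$, then $U_A(g)$ is a scalar and $|Z(g,1)|=1$. So $H$ is exactly the set of $g$ for which some dressed moment survives, allowing edge states that need not be symmetric. For such a moment, $Z'(g,Y)/Z(g,Y)\to\kappa(g)$.

### III. Stability bounds

This appendix proves Eqs. (15) and (16).

#### General perturbations

Let $\mathcal U(t,s)$ be the unperturbed propagator. The perturbed evolution is $\mathcal W\,\mathcal U(t,0)$, where $\mathcal W$ is generated for $0\le s\le t$ by the terms

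$$
\tilde w_I(s)=\mathcal U(t,s)\,w_I(s)\,\mathcal U(t,s)^\dagger .
$$

Drop the terms whose interval crosses the cut. Their total norm is at most $\gamma$. For $I\subset A$, replace $\tilde w_I$ by its normalized partial trace over $B$, and do the reverse for $I\subset B$. The new terms are symmetric. They generate a product $\mathcal W_A\otimes\mathcal W_B$ of symmetric unitaries, which leaves every $Z_n(g)$ unchanged.

The normalized partial trace is an average over conjugations by unitaries of the other half. If $I$ is at distance $\ell$ from that half, Eq. (3) bounds the replacement error by

$$
2|I|\,\|w_I\|\min\{1,e^{-a(\ell-vt)/2}\}.
$$

On each side, the intervals with a given $\ell$ share an endpoint, so $\sum|I|\,\|w_I\|\le\gamma/a$ over them. Summing over $\ell\ge1$ and both sides, and integrating over $s$, we obtain

$$
\|\mathcal W-\mathcal W_A\otimes\mathcal W_B\|\le\gamma t\left[1+\frac4a\left(vt+\frac2a\right)\right].
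$$

The moment $Z_n(g)$ is the expectation of a unitary in $n$ copies of the state. It therefore changes by at most $2n$ times this quantity. For $t\ge1$, this gives Eq. (15).

#### Perturbations of an ideal pump

In the interaction picture of the ideal circuit, $F=v_Lv_R\tilde F$. The unitary $\tilde F$ is generated by a symmetric finite-range drive of strength $O(\lambda)$. After rescaling time, this is a drive of unit strength and frequency of order $1/\lambda$.

Theorem 2.1 of Ref. [24] states that the same $\tilde F$ is generated by $D+E(s)$, where $D$ is time independent and, uniformly in $L$,

$$
\|D\|_a=O(\lambda),\qquad\|E\|_a=O\big(\lambda(2/3)^{n_*}\big),\qquad 1/a=O(\ln n_*).
$$

Here $n_*$ is of order $\lambda^{-1}/\ln^3(1/\lambda)$. Each term of $D$ and $E$ is built from commutators and time integrals of drive terms inside its interval. These terms are therefore symmetric, and independent of $L$ for large $L$. The infinite-volume flow of $D$ has pure stationary states, since its extremal ground states exist and are pure [18].

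Fix $t$ and such a state $\omega$. Apply Eq. (4) $|G|$ times to the drive $e^{-iDt/|G|}$. Every character of a subgroup obeys $\kappa^{|G|}=1$, so $e^{-iDt}$ changes $Z_n(g)$ by $o(1)$ as $L\to\infty$.

Now apply Eq. (15) with $h=D$ and $w=E$, for which $K=O(\ln^3n_*)$. Since $\ln(3/2)>1/3$, the evolution $\tilde F^t$ changes $Z_n(g)$ by at most $K'nt^2e^{-n_*/3}+o(1)$.

It remains to restore the edge operators:

$$
F^t=\Big[\prod_{k=0}^{t-1}\tilde F^k\,v_Lv_R\,\tilde F^{-k}\Big]\tilde F^t ,
$$

with $k$ increasing from left to right. The edges are far from the cut. By Eq. (3), deleting the crossing terms of $\tilde F$ inside the bracket costs $o(1)$ in norm. The bracket then becomes a product $\tilde v_A\otimes\tilde v_B$ of unitaries, with $\tilde v_A^\dagger U_A(g)\tilde v_A=c(g)^tU_A(g)$. It multiplies $Z_n(g)$ by $c(g)^t$, which proves Eq. (16).
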